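\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\sk}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Mean eigenvector overlaps in quaternionic Ginibre ensembles:\\ exact formulas and scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the mean diagonal and off-diagonal eigenvector overlaps of the induced and the elliptic quaternionic Ginibre ensemble, for every matrix size and at arbitrary complex eigenvalues. They are Pfaffians of size two and four in one explicit kernel. In the bulk we obtain universal asymptotics with an exponentially small error, uniformly in the separation of the eigenvalues and in their distance from the real axis. This proves the macroscopic formulas predicted by Akemann, F\"orster and Kieburg, after a correction of their prefactors. We also find the limits at the origin and at the real and complex outer edge of the induced ensemble, and the limit of weak non-Hermiticity at the centre of the elliptic ensemble.
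\end{abstract}

\section{Introduction}

The eigenvalues of a non-normal matrix can be very sensitive to perturbations, because its eigenvectors are not orthogonal. Chalker and Mehlig \cite{CM} quantified this by the matrix of overlaps between left and right eigenvectors, and studied its mean in the complex Ginibre ensemble. That ensemble is now well understood. The law of the diagonal overlap was found in \cite{BD,F}. The mean overlaps at finite size, in the bulk and at the edge, were found in \cite{WS,BD,ATTZ}. Induced and elliptic versions are treated in \cite{NT,Noda,CFW}, and replica predictions for ten rotation invariant symmetry classes were recently given in \cite{CXR}.

Less is known for quaternion matrix elements. Akemann, F\"orster and Kieburg \cite{AFK} reduced the mean overlaps to averages over eigenvalues. For the induced ensemble they wrote these averages as Pfaffians whose size grows with the matrix. They then argued heuristically that the macroscopic bulk limit has the Chalker--Mehlig form. Among their open problems are an integrable structure at finite size, the local bulk, origin and edge limits, and the limit of weak non-Hermiticity. In parallel, Dubach \cite{D} found the law of the diagonal overlap for an eigenvalue at the origin.

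The closest earlier work is by Akemann, Byun and Noda \cite{ABN}. They expressed both mean overlaps through skew-orthogonal polynomials for a weight that depends on the conditioned eigenvalue. They constructed these polynomials in the Ginibre ensemble when that eigenvalue is \emph{real}, and obtained the bulk and edge limits of the diagonal overlap there. Non-real eigenvalues, and with them the off-diagonal overlap, remained open.

Here we remove this restriction, for the induced and the elliptic ensemble alike. Instead of constructing new polynomials, we show that a linear change of the unknown function turns the skew form of the overlap weight into the ordinary one. The overlaps are then given by the known eigenvalue kernel and a few boundary terms. For example, take the $N\times N$ Ginibre ensemble with spectral radius $\sqrt{2N}$. At a bulk point $x$ with imaginary part $\eta$ the mean diagonal overlap, given the eigenvalue, is asymptotically
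\[
(2N+1-|x|^2)\;\frac{\int_0^1t^2e^{2\eta^2t^2}dt}{\int_0^1e^{2\eta^2t^2}dt}.
\]
The last factor rises from $1/3$ on the real axis to $1$ far from it.

Section \ref{S2} introduces the ensembles, the overlaps and the eigenvalue kernel. Section \ref{S3} derives the result for finite $N$, Theorem \ref{T1}, with the zero modes of the induced ensemble deferred to Appendix \ref{App}. Section \ref{S4} treats the bulk (Theorem \ref{T2} and Corollary \ref{C1}), the origin and the edge (Theorem \ref{T3}), and weak non-Hermiticity (Theorem \ref{T4}). Section \ref{S5} lists what remains open.

\section{Overlaps in quaternionic ensembles}\label{S2}

\subsection{Ensembles and mean overlaps}

Let $G$ be the complex $m\times m$ representation of an $N\times N$ quaternion matrix, where $m=2N$. Its eigenvalues $\lambda_1,\dots,\lambda_m$ form conjugate pairs $z_l,\bar z_l$. With left and right eigenvectors normalised by $L_i^\dagger R_j=\delta_{ij}$, the overlaps are $O_{ij}=(L_i^\dagger L_j)(R_j^\dagger R_i)$. The overlap of an eigenvalue with its own conjugate vanishes. We give $G$ the density
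\begin{equation}
\text{const}\cdot(\det G)^\alpha\exp\big[-\tfrac12\operatorname{Tr}(GG^\dagger-\tau G^2)\big],\qquad \alpha>-1,\quad 0\le\tau<1,\quad\alpha\tau=0 .
\end{equation}
This is the induced ensemble for $\tau=0$ and the elliptic ensemble for $\alpha=0$. The law of $z_1,\dots,z_N$ is proportional to $\nu_N$, where
\begin{equation}
d\nu_n=\prod_{i<l\le n}|z_i-z_l|^2|z_i-\bar z_l|^2\prod_{l\le n}|z_l-\bar z_l|^2w(z_l)\,d^2z_l,\qquad w(z)=\frac{|z|^{2\alpha}}\pi e^{-|z|^2+\tau\re z^2}.
\end{equation}
We use one result on eigenvectors, the average over the triangular part of the Schur form \cite[Sections 3.1 and 3.2]{AFK} (see also \cite{D} for the first formula). For the overlaps belonging to $z_1$ and $z_2$ it reads
\begin{equation}\label{Tav}
\mathbb E[O_{11}|z]=\prod_{l=2}^N\mathcal T_{z_1,\bar z_1}(z_l),\qquad
\mathbb E[O_{12}|z]=\frac{-1}{|z_1-z_2|^2}\prod_{l=3}^N\mathcal T_{z_1,\bar z_2}(z_l),
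\end{equation}
where
\[
\mathcal T_{x,y}(z)=1+\frac1{(x-z)(y-\bar z)}+\frac1{(x-\bar z)(y-z)} .
\]
The mean overlaps are defined by sums over all $m$ eigenvalues,
\begin{equation}
\cO_N(x)=\mathbb E\sum_iO_{ii}\,\delta(x-\lambda_i),\qquad
\cO_N(x_1,x_2)=\mathbb E\sum_{i\ne j}O_{ij}\,\delta(x_1-\lambda_i)\delta(x_2-\lambda_j).
\end{equation}
The functions of \cite{AFK}, with their choice $\sigma^2=1/N$, are $\cO_N(\sqrt m\,x)$ and $\cO_N(\sqrt m\,x_1,\sqrt m\,x_2)$.

\subsection{The eigenvalue kernel}

Put $s=1-\tau^2$ and $\beta_j=\sqrt{(j+\alpha)/s}$. Let $(f,h)=\int f(z)h(\bar z)w(z)\,d^2z$, a symmetric bilinear form. Its orthonormal polynomials $\pi_j$ are multiples of monomials or of Hermite polynomials, with $\pi_0^2=\sqrt s/\Gamma(\alpha+1)$. We write $f=\sum f_j\pi_j$, and $\cP_m$ for the polynomials of degree less than $m$. Multiplication by the variable $u$ has the transpose $af=f'+\tau uf+\alpha(f-f(0))/u$. With $\pi_{-1}=0$,
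\begin{equation}\label{rec}
u\pi_j=\beta_{j+1}\pi_{j+1}+\tau\beta_j\pi_{j-1},\qquad a\pi_j=\beta_j\pi_{j-1}+\tau\beta_{j+1}\pi_{j+1}.
\end{equation}
Let $P=a-u$. The skew form of the ensemble is
\begin{equation}\label{skew}
\sk{f,h}=\int f(z)h(\bar z)(z-\bar z)w(z)\,d^2z=(f,Ph)=(1-\tau)\sum_j\beta_{j+1}(f_jh_{j+1}-f_{j+1}h_j).
\end{equation}
Define $q_0=\pi_0$ and $q_{2l}=\pi_{2l}+(\beta_{2l}/\beta_{2l-1})q_{2l-2}$, so that $Pq_{2l}=-(1-\tau)\beta_{2l+1}\pi_{2l+1}$. With $(f\wedge h)(u,v)=f(u)h(v)-h(u)f(v)$, we set
\begin{equation}\label{objects}
\kappa=\sum_{l<N}\frac{\pi_{2l+1}\wedge q_{2l}}{(1-\tau)\beta_{2l+1}},\qquad K(u,v)=\sum_{j\le m}\pi_j(u)\pi_j(v),\qquad A=q_m,\qquad\varpi=\beta_{m+1}\pi_{m+1}.
\end{equation}
Then $\sk{f,\kappa(\cdot,v)}=f(v)$ for $f\in\cP_m$. This is the usual eigenvalue pre-kernel \cite{K}: the $n$-point intensity of $\lambda_1,\dots,\lambda_m$ is
\begin{equation}\label{rho}
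\prod_{l\le n}(\bar x_l-x_l)w(x_l)\;\Pf[\kappa(u_i,u_j)],\qquad (u_j)=(x_1,\bar x_1,\dots,x_n,\bar x_n).
\end{equation}
Comparing coefficients gives the following identities, of the kind used in \cite{ABK}. Subscripts show the variable acted on.
\begin{equation}\label{odes}
\begin{gathered}
PA=-(1-\tau)\varpi,\qquad P_u\kappa=K-\pi_m(u)A(v),\\
(a_v-u)K=\tau\pi_m(u)\varpi(v)-\varpi(u)\pi_m(v).
\end{gathered}
\end{equation}

\section{The mean overlaps at finite $N$}\label{S3}

We proceed in three steps. First we write the averages of \eqref{Tav} in terms of a second skew form. Then we reduce that form to \eqref{skew}. Finally we compute the resulting kernel.

\subsection{Reduction to two skew forms}

Following \cite{ATTZ,ABN}, we treat the conditioned eigenvalues and their conjugates as independent variables. Fix $k=m-2n\ge2$ points $u_1=x$, $u_2=y$, $u_3,\dots,u_k$, and write
\[
d=x-y,\qquad X=x-u,\qquad Y=y-u,\qquad p(u)=XY,\qquad r(u)=p(u)-1 .
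\]
Define
\begin{equation}
F=\int\prod_{l,j}(u_j-z_l)(u_j-\bar z_l)\,d\nu_n,\qquad
M=\int\prod_l\mathcal T_{x,y}(z_l)\prod_{l,j}(u_j-z_l)(u_j-\bar z_l)\,d\nu_n .
\end{equation}
If the $u_j$ consist of $k/2$ conjugate pairs, then $M/F$ is the conditional mean of $\prod\mathcal T_{x,y}(z_l)$ over the remaining $n$ pairs. By \eqref{Tav}, all conditional overlaps are explicit multiples of $M/F$, with $(x,y)=(x_1,\bar x_1)$ or $(x_1,\bar x_2)$.

For a skew form $B$ and linear functionals $\ell_1,\dots,\ell_i$ on a space of dimension $2j+i$, let
\[
[B;\ell_1,\dots,\ell_i]=\frac{B^{\wedge j}}{j!}\wedge\ell_1\wedge\dots\wedge\ell_i .
\]
On $\cP_m$ we regard this as a number, by means of the volume form $\vol_m$ of the monomial basis. If $B$ is non-degenerate with reproducing kernel $\kappa_B$, then $[B;\ell_1,\dots,\ell_i]=[B]\Pf[(\ell_c\otimes\ell_b)\kappa_B]_{b,c}$.

Let $\ev_u$ be evaluation at $u$, and let $\Delta(u_1,\dots,u_k)=\prod_{i<j}(u_j-u_i)$. The integrand of $F$ equals $\Delta(z_1,\bar z_1,\dots,z_n,\bar z_n,u_1,\dots,u_k)\prod_l(z_l-\bar z_l)w(z_l)$ divided by $\Delta(u_1,\dots,u_k)$. Integrating one conjugate pair at a time (de Bruijn's formula, as in \cite{AB}) gives
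\begin{equation}\label{dB}
F=2^nn!\,\frac{[\sk{\cdot,\cdot};\ev_{u_1},\dots,\ev_{u_k}]}{\Delta(u_1,\dots,u_k)},\qquad
M=2^nn!\,\frac{[W;\ev_{u_3},\dots,\ev_{u_k}]}{\Delta(u_3,\dots,u_k)} .
\end{equation}
The first bracket is taken on $\cP_m$ and the second on $\cP_{m-2}$. For $M$ we have absorbed $p(z)p(\bar z)\mathcal T_{x,y}(z)$ into the weight, which produces the form
\begin{equation}\label{W}
W(f,f^\circ)=\sk{pf,pf^\circ}+\sk{Xf,Yf^\circ}+\sk{Yf,Xf^\circ}.
\end{equation}

\subsection{A congruence between the two forms}

In this subsection $\alpha=0$, and the parity of $m$ plays no role. We work with series $h=\sum h_j\pi_j$ whose coefficients decay faster than any power. These are entire functions, on which $u$ and $a$ are transposes of each other and $[a,u]=1$. Put $\tX=x-a$ and $\tY=y-a$. Then
\[
P=Y-\tY,\qquad X=Y+d,\qquad \tX=\tY+d,\qquad[\tY,Y]=1 .
\]
Let $\cH$ be the space of those $h$ for which $\varphi:=\tY h$ lies in $\cP_m$. The condition means that
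\begin{equation}\label{tail}
\beta_{j+1}h_{j+1}=yh_j-\tau\beta_jh_{j-1}\qquad(j\ge m).
\end{equation}
As $\tau<1$, every solution of \eqref{tail} decays exponentially. So $h_0,\dots,h_m$ are coordinates on $\cH$. The space contains $\xi=\sum_j\pi_j(y)\pi_j$, which satisfies $\tY\xi=0$ and $(\xi,h)=h(y)$. We equip $\cH$ with the form $\Omega(h,h^\circ)=\sk{Xh,Xh^\circ}$.

\begin{lemma}\label{L1}
\emph{(i)} If $\tY h=Y^2f$ and $\tY h^\circ=Y^2f^\circ$, then $\Omega(h,h^\circ)=W(f,f^\circ)$.

\emph{(ii)} $\Omega(\xi,h)=d\,\varphi'(y)+\text{\rm const}\cdot\varphi(y)$.
\end{lemma}

\begin{proof}
The commutation relation gives
\begin{equation}\label{key}
\tX PX=YP\tY+Y(2+dX)-(2+d\tX)\tY .
\end{equation}
Applying this to $h$ and evaluating at $y$ proves (ii). It also shows that
\[
\Omega(h,h^\circ)=\sk{\varphi,\varphi^\circ}+(\varphi,(2+dX)h^\circ)-((2+dX)h,\varphi^\circ).
\]
In case (i) the middle term is $(f,\tY^2(2+dX)h^\circ)=(f,Qf^\circ)$, with $Q=(2+dX)\tY Y^2+2dY^2$. It remains to check that
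\[
\tY^2PY^2+Q-Q^{\sf t}=\tX\tY PXY+\tX PY+\tY PX ,
\]
where the right side is the operator of \eqref{W}. Both sides are quadratic in $d$. On each side the coefficients of $1$, $d$ and $d^2$ are $\tY^2PY^2+2\tY PY$, $\ \tY Y^3+Y^2-\tY^3Y-\tY^2$ and $\tY PY$.
\end{proof}

Consider the top form $T=[\Omega;\varphi(y),\varphi(u_3),\dots,\varphi(u_k)]$ on $\cH$, and contract it with $\xi$. All the listed functionals vanish on $\xi$. By (ii), the contraction therefore replaces one factor $\Omega$ by $d\,\varphi'(y)$. Modulo $\varphi(y)$ and $\varphi'(y)$ we have $\varphi=Y^2f$, and (i) applies. Since $\xi_0=\pi_0$, we find
\begin{equation}\label{T}
T=-d\prod_{j\ge3}(y-u_j)^2\;[W;\ev_{u_3},\dots,\ev_{u_k}]\;\pi_0^{-1}h_0\wedge\vol_m(\varphi).
\end{equation}

Next let $\cS=\mathbb C\oplus X\cH$, with elements $\psi=c+Xh$. It has dimension $m+2$, and $\cP_m$ is its subspace $h_{m-1}=h_m=0$. The operator
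\begin{equation}
D=X\tY-1=r-XP
\end{equation}
satisfies $(D\psi)(x)=-c$ and $DXh=X^2\varphi$. Hence on $\cS$
\[
[\sk{\cdot,\cdot};\ev_{u_1}D,\dots,\ev_{u_k}D]=-\prod_{j\ge2}(x-u_j)^2\;c\wedge T .
\]
Two triangular changes of coordinates follow from \eqref{rec}:
\begin{align*}
h_0\wedge\varphi_0\wedge\dots\wedge\varphi_{m-1}&=(-1)^m\beta_1\cdots\beta_m\;h_0\wedge\dots\wedge h_m,\\
\psi_0\wedge\dots\wedge\psi_{m-1}\wedge h_{m-1}\wedge h_m&=(-1)^{m-1}\beta_1\cdots\beta_{m-1}\,\pi_0^{-1}\;c\wedge h_0\wedge\dots\wedge h_m .
\end{align*}
Let $\vol_m(\psi)$ refer to $\sum_{j<m}\psi_j\pi_j$. Combining the last three displays with \eqref{T} gives
\begin{multline}\label{master}
[\sk{\cdot,\cdot};\ev_{u_1}D,\dots,\ev_{u_k}D]\\
=(y-x)^3\prod_{j\ge3}p(u_j)^2\;[W;\ev_{u_3},\dots,\ev_{u_k}]\;\beta_m\vol_m(\psi)\wedge h_{m-1}\wedge h_m .
\end{multline}
Only the ordinary skew form appears on the left.

\subsection{The overlap kernel}\label{S33}

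Now $m=2N$ again. We keep $\alpha$ in the coefficients $\beta_j$, because the same computation is needed in Appendix \ref{App}. Put $\hat x=x-\tau y$ and $\hat y=y-\tau x$. Subtracting $\tau\varphi_j=0$ from $\psi_j$ gives
\begin{equation}\label{psij}
\psi_j=\hat xh_j-s\beta_jh_{j-1}\qquad(j\ge m).
\end{equation}
For any series let a superscript $+$ denote the part with indices $j>m$. The skew-orthogonal complement of $\cP_m$ in $\cS$ consists of the elements $\psi=\psi_mA+\psi^+$. We choose its basis $\Psi_1,\Psi_2$ by
\[
(h_{m-1},h_m)=(\hat x,s\beta_m)\qquad\text{and}\qquad(h_{m-1},h_m)=(-1/(s\beta_m),0).
\]
Then $\psi_m=0$ for $\Psi_1$ and $\psi_m=1$ for $\Psi_2$, and $h_{m-1}\wedge h_m$ takes the value $1$ on this basis.

By \eqref{tail}, $\beta_jh_{j-1}\wedge h_j=\tau^{j-m}\beta_mh_{m-1}\wedge h_m$ for $j\ge m$. By \eqref{tail} and \eqref{psij},
\[
\beta_{j+1}\psi_j\wedge\psi_{j+1}=\big(s(j+1+\alpha)-\hat x\hat y\big)\,\beta_jh_{j-1}\wedge h_j .
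\]
Only the terms $j\ge m$ of \eqref{skew} contribute to $\sk{\Psi_1,\Psi_2}$. Summing them gives
\begin{equation}\label{g}
\sk{\Psi_1,\Psi_2}=\beta_mg,\qquad g=s(m+\alpha)+1+\tau-(x-\tau y)(y-\tau x).
\end{equation}
So the reproducing kernel of $\cS$ is $\kappa_\cS=\kappa-\Psi_1\wedge\Psi_2/(\beta_mg)$. The left side of \eqref{master} equals
\begin{equation}\label{left}
[\sk{\cdot,\cdot}|_{\cP_m}]\;\Pf[\Theta(u_j,u_i)]\;\beta_mg\,\vol_m(\psi)\wedge h_{m-1}\wedge h_m,\qquad\Theta=D_uD_v\kappa_\cS .
\end{equation}

It remains to compute $\Theta$. From \eqref{odes} we get $P_uP_v\kappa=(u-v)K+\pi_m\wedge\varpi$, and so
\begin{equation}\label{DD}
D_uD_v\kappa=r(u)r(v)\kappa+(v-u)K+(X\pi_m)\wedge(rA+X\varpi).
\end{equation}
Since $\tY X=X\tY+1$, we have $(\tY\psi)_j=h_j$ for $j>m$. Thus
\[
\tY\psi^+=h^++\tau\psi_m\varpi-\beta_{m+1}\psi_{m+1}\pi_m,\qquad Xh^+=\psi^++h_m\varpi-\tau\beta_{m+1}h_{m+1}\pi_m,
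\]
and therefore
\[
D\psi^+=(h_m+\tau\psi_mX)\varpi-\beta_{m+1}(\tau h_{m+1}+\psi_{m+1}X)\pi_m .
\]
The pair $\beta_{m+1}(h_{m+1},\psi_{m+1})$ equals $\beta_m(\hat y,\tau+\tau^2-g)$ for $\Psi_1$, and $(\tau/s)(1,\hat x)$ for $\Psi_2$. Using also $DA=rA+(1-\tau)X\varpi$, we obtain
\begin{equation}\label{DPsi}
D\Psi_1=\beta_m(gX\pi_m+B_1),\qquad D\Psi_2=rA+X\varpi-\frac\tau s(\tau+\hat xX)\pi_m=B_2+\frac xsB_1,
\end{equation}
where
\begin{equation}\label{B}
\begin{aligned}
B_1&=s\varpi+\tau\big((1+\tau)u-x-y\big)\pi_m,\\
B_2&=rA-u\varpi+\frac\tau s\big((1+\tau)xy-\tau-\tau(x+y)u\big)\pi_m .
\end{aligned}
\end{equation}
Equations \eqref{DD} and \eqref{DPsi} give the case $\alpha=0$ of
\begin{equation}\label{Theta}
\Theta(u,v)=r(u)r(v)\kappa(u,v)+(v-u)\Big(K(u,v)+\frac{\tau^2}s\pi_m(u)\pi_m(v)\Big)-\frac{B_1\wedge B_2}g-\frac{\alpha\,(1\wedge B_3)}{xy-\alpha}.
\end{equation}
Appendix \ref{App} shows that the zero modes add the last term, with
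\[
B_3(u)=r(u)\kappa(0,u)-\pi_0^2u+A(0)B_1(u)/g,
\]
and replace the prefactor $g$ in \eqref{left} by
\begin{equation}
\fg(x,y)=\Big(1-\frac\alpha{xy}\Big)g .
\end{equation}
We insert \eqref{master} and \eqref{left} into \eqref{dB}, and use $\Delta(u_1,\dots,u_k)=(y-x)\prod_{j\ge3}p(u_j)\,\Delta(u_3,\dots,u_k)$. This proves the first formula below. The other two follow from it with \eqref{Tav} and \eqref{rho}.

\begin{theorem}\label{T1}
In the induced ensemble with any $\alpha>-1$, and in the elliptic ensemble with any $0\le\tau<1$, the following identity of rational functions holds for all $N$ and all even $k$ with $2\le k\le2N$:
\begin{equation}\label{MF}
\frac MF=\frac{\fg(x,y)}{(x-y)^2\prod_{j\ge3}p(u_j)}\;\frac{\Pf[\Theta(u_i,u_j)]_{i,j=1}^k}{\Pf[\kappa(u_i,u_j)]_{i,j=1}^k}.
\end{equation}
In particular,
\begin{align}
\cO_N(x)&=\frac{w(x)\,\fg(x,\bar x)}{\bar x-x}\;\Theta(x,\bar x),\label{O1}\\
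\cO_N(x_1,x_2)&=-\frac{w(x_1)w(x_2)\,\fg(x_1,\bar x_2)}{|x_1-x_2|^4(x_1-\bar x_2)^2}\;\Pf\Theta .\label{O2}
\end{align}
In \eqref{O1} the kernel has the parameter $y=\bar x$. In \eqref{O2} it has the parameters $(x,y)=(x_1,\bar x_2)$, and the $4\times4$ Pfaffian is taken at the points $x_1,\bar x_1,x_2,\bar x_2$, in this order.
\end{theorem}

\section{Large-$N$ limits}\label{S4}

We begin with the bulk, where all boundary terms in \eqref{Theta} are exponentially small. We then turn to the regimes in which they survive.

\subsection{The bulk at all scales}

Fix $\delta>0$, and assume $0\le\alpha\le N/\delta$ and $\tau\le1-\delta$. The bulk $\mathcal B_\delta$ is the set of $x$ with
\begin{equation}
|x-\tau\bar x|^2\le s\big(\alpha+(1-\delta)m\big),\qquad\text{and}\quad|x|^2\ge\alpha+\delta m\ \text{ if }\alpha>0 .
\end{equation}
It is a disc, an ellipse or an annulus. Below, $c,C>0$ depend only on $\delta$ and may change from line to line.

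Let $x_1,x_2\in\mathcal B_\delta$, and put $\chi(u)=u^\alpha e^{\tau u^2/2}$, so that $w=|\chi|^2e^{-|u|^2}/\pi$. If $\alpha>0$, we cut the plane along two conjugate rays, with angles of modulus in $[\pi/4,3\pi/4]$ and at angular distance at least $\pi/20$ from $x_1$ and $x_2$. Then $u^\alpha$ means the principal branch of $u^\alpha$ in the right sector, and of $(-u)^\alpha$ in the left sector. If $\alpha=0$ there is only one sector.

We work in $\mathcal B_{\delta/2}$, at angular distance at least $\pi/40$ from any cuts. A hat on a function denotes multiplication by $\chi$ in each variable. We call a function \emph{moderate} if it is $O(N^C\prod_ie^{|u_i|^2/2})$. We call it \emph{negligible} if $N^C$ can be replaced by $e^{-cN}$.

\medskip\noindent\emph{Step 1: the polynomials.}
For $\alpha=0$, Mehler's formula \cite[\S18.18]{DLMF} gives $\sum_j\hat\pi_j(u)\hat\pi_j(v)=e^{uv}$ and, for $0<t<1/\tau$,
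\[
\sum_jt^j|\pi_j(u)|^2=\Big(\frac s{1-t^2\tau^2}\Big)^{1/2}\exp\frac{s(t|u|^2-t^2\tau\re u^2)}{1-t^2\tau^2}.
\]
At $t=1$ the exponent has derivative $|u-\tau\bar u|^2/s\le(1-\delta/2)m$. Taking $t$ slightly larger than $1$ yields $\sum_{j\ge m}|\hat\pi_j(u)|^2=O(e^{|u|^2-cN})$. So $\hat\pi_m$, $\hat\varpi$ and $\hat K-e^{uv}$ are negligible.

For $\alpha>0$, Stirling's formula shows that $\hat\pi_0$, $\hat\pi_m$ and $\hat\varpi$ are negligible. The function $E(t)=\sum_{j\le m}t^{j+\alpha}/\Gamma(j+\alpha+1)$ satisfies
\[
E'-E=\frac{t^{\alpha-1}}{\Gamma(\alpha)}-\frac{t^{m+\alpha}}{\Gamma(m+\alpha+1)}=O(e^{|t|-cN})\qquad\text{for }|t|=|uv| .
\]
For positive $t$, $e^{-t}E(t)$ is the difference of the gamma distribution functions with parameters $\alpha$ and $\alpha+m+1$. It therefore equals $1+O(e^{-cN})$. Integrating along the circle $|t|=|uv|$ gives $E(t)=e^t+O(e^{|t|-cN})$. If $|\arg uv|<\pi/20$, then $\hat K=E(uv)$. Otherwise $e^{uv}$ and $|\hat K|=|E(uv)|$ are both negligible. So again $\hat K-e^{uv}$ is negligible.

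In both cases $|\hat\pi_j(u)|\le e^{|u|^2/2}$. The coefficients of $A$ and $\kappa$ are $O(\sqrt m)$, so $\hat A$ and $\hat\kappa$ are moderate. For $\alpha>0$, both $|g|$ and $|xy-\alpha|$ are at least $cN$. For $\alpha=0$ no lower bound on $g$ is needed, because a Pfaffian is affine in the rank two term $B_1\wedge B_2/g$. Hence, up to a negligible error, we may replace $\hat\Theta$ in $\fg\Pf\hat\Theta$ by $r(u)r(v)\hat\kappa+(v-u)e^{uv}$.

\medskip\noindent\emph{Step 2: the pre-kernel.}
By \eqref{odes} and Step 1, $(\partial_u-u)\hat\kappa-e^{uv}$ is negligible. Put
\[
\Phi(t)=\int_0^te^{-\sigma^2/2}d\sigma,\qquad Z=e^{-(u^2+v^2)/2}\hat\kappa-\Phi(u-v),\qquad I=(\im u)^2+(\im v)^2 .
\]
Then $Z$ is antisymmetric, $|Z|\le N^Ce^I$ and $|\nabla Z|\le Ce^{I-cN}$.

Let $\varepsilon>0$ be small. If $|\im u|\ge\varepsilon\sqrt N$, we integrate vertically towards the real axis over a length $\varepsilon\sqrt N$, and find $Z=O(e^{I-cN})$. The same holds for $v$. Otherwise we integrate in both variables to the real axis, and then along it. In all cases $Z$ equals a constant of size at most $N^C$, up to $O(e^{I-cN})$. The constant depends only on the sectors of $u$ and $v$. It vanishes when they agree, since $Z(u,u)=0$. Within one sector we may therefore replace $\hat\Theta$ by $e^{(u^2+v^2)/2}\theta$, where
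\begin{equation}\label{theta}
\theta(u,v)=r(u)r(v)\Phi(u-v)+(v-u)e^{-(u-v)^2/2}.
\end{equation}

If $u$ and $v$ lie in different sectors, $e^{uv}$ is negligible. The same argument then shows that $\Phi(u-v)$ is constant up to $O(e^{I-cN})$. So if $x_1$ and $x_2$ lie in different sectors, the off-diagonal $2\times2$ block has rank one for both kernels, up to negligible terms. Such a block does not contribute to a $4\times4$ Pfaffian, and the replacement is again valid.

\medskip\noindent\emph{Step 3: small denominators.}
Regard $x_j$ and $\bar x_j$ as independent variables. By \eqref{MF}, the right sides of \eqref{O1} and \eqref{O2} without the weights are polynomials. The corresponding quotients formed with $\theta$ are entire, as one sees by letting $N\to\infty$ at fixed points with $\alpha=\tau=0$. Around the given points choose circles of bounded radii at mutual distance at least $1$. On their product the denominators are bounded below, and the factors $e^{|u_i|^2/2}$ change by at most $e^{C\sqrt N}$. By the maximum principle the error remains negligible after division.

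Finally, $\theta(x,\bar x)=\int_0^{x-\bar x}t^2e^{-t^2/2}dt$. We have proved the following.

\begin{theorem}\label{T2}
Let $0\le\alpha\le N/\delta$ and $\tau\le1-\delta$. Uniformly for $x,x_1,x_2\in\mathcal B_\delta$, with imaginary parts $\eta,\eta_1,\eta_2$,
\begin{align}
\cO_N(x)&=\frac{\fg(x,\bar x)}\pi\;4\eta^2\int_0^1t^2e^{-2\eta^2(1-t^2)}dt+O(e^{-cN}),\label{b1}\\
\cO_N(x_1,x_2)&=-\frac{\fg(x_1,\bar x_2)}{\pi^2|x_1-x_2|^4}\;\mathcal U+O(e^{-cN}),\qquad
\mathcal U=\frac{e^{-2\eta_1^2-2\eta_2^2}\Pf\theta}{(x_1-\bar x_2)^2}.\label{b2}
\end{align}
The Pfaffian is formed as in \eqref{O2}. The function $\mathcal U$ does not depend on $N$, $\alpha$ or $\tau$.
\end{theorem}

By Step 2, the eigenvalue density is asymptotically $(4\eta^2/\pi)\int_0^1e^{-2\eta^2(1-t^2)}dt$. Dividing \eqref{b1} by it gives the formula in the Introduction. At the origin this is $2N/3$ to leading order, as found in \cite{D,AFK}.

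We now move away from the real axis and assume $|\eta_1|,|\eta_2|\ge\delta\sqrt N$. Put $\omega=x_1-x_2$ and $d=x_1-\bar x_2$. If $u,v$ lie in the same half-plane, $\theta(u,v)=O(e^{I-cN})$. Otherwise we use $\Phi(t)=-t^{-1}e^{-t^2/2}(1+O(t^{-2}))+O(1)$ \cite[\S7.12]{DLMF}. Up to $O(e^{I-cN})$ this gives
\[
\theta(u,v)=e^{-(u-v)^2/2}\Big[\frac{r(u)r(v)}{v-u}\big(1+O(N^{-1})\big)+v-u\Big].
\]
Since $r(x_1)=r(\bar x_2)=-1$, the bracket is $-d+O(N^{-1/2})$ whenever $u=x_1$ or $v=\bar x_2$. The remaining entry, $(u,v)=(\bar x_1,x_2)$, matters only if $\eta_1\eta_2>0$. Its bracket is then $d\,[1+|\omega|^2+O(N^{-1/2}(1+|\omega|)^C)]$. After multiplication by $e^{-2\eta_1^2-2\eta_2^2}$, the Gaussian factors of the three terms of the Pfaffian are $1$, $e^{-|d|^2}$ and $e^{-|\omega|^2}$. This yields the following.

\begin{corollary}\label{C1}
In Theorem \ref{T2}, let all imaginary parts have modulus at least $\delta\sqrt N$, and let $|x_1-\bar x_2|\ge\delta$. Then $\cO_N(x)=\pi^{-1}\fg(x,\bar x)(1+O(N^{-1}))$ and
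\begin{equation}
\mathcal U=\Big(1-(1+|x_1-x_2|^2)e^{-|x_1-x_2|^2}\Big)\Big(1-e^{-|x_1-\bar x_2|^2}\Big)+O(N^{-1/2}).
\end{equation}
In particular, let $\tau=0$ and fix $\alpha\ge0$. For fixed non-real points $x,x_1,x_2$ of the open unit disc with $x_1\ne x_2,\bar x_2$,
\begin{equation}\label{macro}
\cO_N(\sqrt m\,x)\sim\frac{2N}\pi(1-|x|^2),\qquad
\cO_N(\sqrt m\,x_1,\sqrt m\,x_2)\sim-\frac1{2N}\,\frac{1-x_1\bar x_2}{\pi^2|x_1-x_2|^4}.
\end{equation}
\end{corollary}

The dependence on the points in \eqref{macro} is the one predicted in \cite[Section 4.1]{AFK}. The prefactors there, $N$ and $1$, have to be replaced by $2N$ and $1/(2N)$. The first came from a cut-off that the heuristic argument fixes only up to a constant. In the second, the factor $\sigma^2/2$ of their triangular average was omitted.

The first factor of $\mathcal U$ is the local function of Chalker and Mehlig \cite{CM}. The second describes the repulsion from the conjugate eigenvalue. For $\tau>0$, or for $\alpha$ of order $N$, only the prefactor $\fg$ changes.

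\subsection{The origin and the edge}

Throughout this subsection $\tau=0$, so that $B_1=\varpi=u\pi_m$ and $B_2=rA-u\varpi$.

\medskip\noindent\emph{Origin.}
For fixed $\alpha>-1$ and fixed points, the series \eqref{objects} for $\kappa$ and $K$ converge to entire functions $\kappa_\infty$ and $K_\infty$. The terms containing $\varpi$ tend to zero faster than exponentially. Hence
\begin{equation}\label{origin}
\begin{gathered}
\frac\fg m\to1-\frac\alpha{xy},\\
\Theta\to r(u)r(v)\kappa_\infty+(v-u)K_\infty-\frac\alpha{xy-\alpha}\,1\wedge\Big(r\,\kappa_\infty(0,\cdot)-\frac u{\Gamma(\alpha+1)}\Big).
\end{gathered}
\end{equation}

\noindent\emph{Real edge.}
Let $0\le\alpha\le N/\delta$ and $\mu=m+\alpha$. Replace each point $u$ by $\sqrt\mu+u$. In each variable, multiply all functions by $(\sqrt\mu+u)^\alpha e^{-\mu/2-\sqrt\mu u}$. In \eqref{O1} and \eqref{O2} this amounts to replacing $w$ by $e^{-|u|^2}/\pi$. Moreover,
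\[
g\sim-\sqrt\mu\,(x+y),\qquad \fg\sim-\frac m{\sqrt\mu}(x+y).
\]
Put $\mathsf e(u)=(2\pi)^{-1/4}e^{-u^2/2}$ and $\sigma=(m-j)/\sqrt\mu$. Stirling's formula gives
\[
\pi_j(u)\sim\mu^{-1/4}\mathsf e(u)e^{-\sigma u-\sigma^2/4}
\]
for bounded $\sigma$, and $\pi_j(u)=O(\mu^{-1/4}e^{-c\sigma^2})$ for all $j\le m$, locally uniformly in $u$. In particular $\pi_0$ is exponentially small. So the last term of \eqref{Theta} drops out, and $P$ becomes $\partial_u-u$.

For even $j<m$ we have $1\le A_j\le\beta_m/\beta_{j+1}\le C(1+\sigma)$, and $A_j\to1$ for bounded $\sigma$. Thus $K$ and $\mu^{-1/4}A$ are Riemann sums. Their limits are
\[
K_e(u,v)=\tfrac12e^{uv}\erfc\frac{u+v}{\sqrt2},\qquad A_e(u)=\tfrac{\sqrt\pi}2\,\mathsf e(u)e^{u^2}\erfc u .
\]
Solving \eqref{odes} with $\kappa(v,v)=0$ shows that $\kappa$ tends to
\[
\kappa_e(u,v)=\int_v^ue^{(u^2-t^2)/2}\big[K_e(t,v)-\mathsf e(t)A_e(v)\big]dt .
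\]
Since $\mu^{-1/4}\varpi\to\mathsf e$ and $\varpi\wedge\varpi=0$, we obtain
\begin{equation}\label{redge}
\frac{\sqrt\mu}m\fg\to-(x+y),\qquad
\Theta\to r(u)r(v)\kappa_e+(v-u)K_e+\frac{\mathsf e\wedge(rA_e-u\mathsf e)}{x+y}.
\end{equation}

\noindent\emph{Complex edge.}
Fix $0<\vartheta<\pi$ and write the points as $u=e^{\pm i\vartheta}(\sqrt\mu+\tilde u)$. We call them upper and lower according to the sign; $x$ is upper and $y$ is lower. We use the same factor as before in the variable $\tilde u$, times $e^{\mp im\vartheta}$. Then $K$ is bounded, and $K(u,v)\to K_e(\tilde u,\tilde v)$ for $u$ upper and $v$ lower. Up to exponentially small terms,
\[
P=\mp d_0+e^{\mp i\vartheta}\partial_{\tilde u}-e^{\pm i\vartheta}\tilde u,\qquad d_0=2i\sqrt\mu\sin\vartheta .
\]
By Cauchy's estimate, a bound $f=O(b)$ on a disc implies $f=\mp Pf/d_0+O(b/\sqrt\mu)$ on a smaller disc. We start from $A,\kappa=O(N^C)$ and iterate finitely often. With \eqref{odes} this gives
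\[
A=\pm\varpi/d_0+O(\mu^{-3/4}),\qquad\kappa=\mp K/d_0+O(\mu^{-1}),
\]
where the sign refers to the first variable.

For $u$ upper and $v$ lower, $r(u)=-d_0(x-u)+O(1)$ and $r(v)=d_0(y-v)+O(1)$. Hence $B_2(u)=-x\varpi(u)$ and $B_2(v)=-y\varpi(v)$, up to $O(\mu^{-1/4})$. It follows that $-\Theta(u,v)/d_0$ tends to
\begin{equation}\label{L}
\mathcal L(\tilde u,\tilde v)=\big(1-(\tilde x-\tilde u)(\tilde y-\tilde v)\big)K_e(\tilde u,\tilde v)-\frac{\mathsf e(\tilde u)\mathsf e(\tilde v)}{\tilde x+\tilde y}.
\end{equation}
The entries $\Theta(x_1,x_2)$ and $\Theta(\bar x_1,\bar x_2)$ are $O(1)$, because one factor $r$ equals $-1$. So the Pfaffian reduces to a determinant.

\begin{theorem}\label{T3}
Let $\tau=0$. The following limits hold at all points where the denominators do not vanish.

\emph{(a)} At the origin, for fixed $\alpha>-1$, the overlaps divided by $m$ converge to \eqref{O1} and \eqref{O2} formed with the limits \eqref{origin}.

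\emph{(b)} At the real edge, for $0\le\alpha\le N/\delta$, the overlaps multiplied by $\sqrt\mu/m$ converge to \eqref{O1} and \eqref{O2} formed with the limits \eqref{redge} and with $w=e^{-|u|^2}/\pi$.

\emph{(c)} At the complex edge, for the same $\alpha$ and for $x_j=e^{i\vartheta}(\sqrt\mu+\zeta_j)$,
\begin{align*}
\frac{\sqrt\mu}m\cO_N(x_1)&\to-\frac{\zeta_1+\bar\zeta_1}\pi\,e^{-|\zeta_1|^2}\mathcal L(\zeta_1,\bar\zeta_1),\\
\frac{\sqrt\mu}m\cO_N(x_1,x_2)&\to\frac{(\zeta_1+\bar\zeta_2)\,e^{-|\zeta_1|^2-|\zeta_2|^2}}{\pi^2|\zeta_1-\zeta_2|^4}\det\big[\mathcal L(\zeta_i,\bar\zeta_j)\big]_{i,j=1}^2 .
\end{align*}
Here $(\tilde x,\tilde y)=(\zeta_1,\bar\zeta_1)$ in the first line and $(\zeta_1,\bar\zeta_2)$ in the second.
\end{theorem}

The limits in (c) are those of the complex Ginibre ensemble \cite{WS,ATTZ}. The agreement of the two symmetry classes therefore extends to the edge.

\subsection{Weak non-Hermiticity}

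Let $\alpha=0$ and $\tau=1-\Lambda^2/(2m)$ with $\Lambda>0$ fixed, and keep all points fixed. Then
\[
s\sim\Lambda^2/m,\qquad w(u)\to e^{-2(\im u)^2}/\pi,\qquad g\to g_\Lambda=\Lambda^2+2+(x-y)^2 .
\]
We use the Mehler--Heine formula for Hermite polynomials \cite[\S18.11]{DLMF}. Locally uniformly in $u$, it gives $\pi_j(u)=O((m(j+1))^{-1/4})$ for $j\le m+1$ and, as $j\to\infty$,
\[
\pi_j(u)=\Big(\frac{2\Lambda^2}{\pi mj}\Big)^{1/4}e^{-t^2/4}\Big[\cos\Big(tu-\frac{j\pi}2\Big)+o(1)\Big],\qquad t=\Lambda\sqrt{j/m}.
\]
So $K$ is a Riemann sum plus an alternating sum that tends to zero.

The value $A(0)$ is an alternating sum with decreasing terms, whose first term is $O(1)$. By \eqref{odes}, $A$ is then locally bounded, and so $\pi_m(u)A(v)\to0$. Also $P\to\partial_u$. Writing $\rho(t)=e^{-t^2/2}/\sqrt{2\pi}$, we conclude that $K$ and $\kappa$ tend to
\[
K_\Lambda=\int_{-\Lambda}^\Lambda\rho(t)\cos\big(t(u-v)\big)\,dt,\qquad\kappa_\Lambda=\int_{-\Lambda}^\Lambda\rho(t)\frac{\sin(t(u-v))}t\,dt .
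\]
Let $b=(-1)^N(2\Lambda\rho(\Lambda)/m)^{1/2}$. Then $b^2/s\to2\rho(\Lambda)/\Lambda$ and $\pi_m/b\to\cos\Lambda u$. Furthermore,
\begin{align*}
B_1/b&\to\Lambda\sin\Lambda u+(2u-x-y)\cos\Lambda u,\\
sB_2/b&\to-\Lambda u\sin\Lambda u+\big(2xy-1-(x+y)u\big)\cos\Lambda u .
\end{align*}
Inserting these limits into \eqref{Theta} and using the addition theorems gives the following.

\begin{theorem}\label{T4}
In this limit the overlaps converge, at all points where the denominators do not vanish, to \eqref{O1} and \eqref{O2} formed with $w=e^{-2(\im u)^2}/\pi$, $\fg=g_\Lambda$ and the kernel
\begin{multline}
r(u)r(v)\kappa_\Lambda+(v-u)K_\Lambda+\frac{2\rho(\Lambda)}{g_\Lambda}\Big\{\Lambda(v-u)\cos\big(\Lambda(u-v)\big)\\
+\big[1-(x-u)(y-v)-(y-u)(x-v)\big]\sin\big(\Lambda(u-v)\big)\Big\}.
\end{multline}
\end{theorem}

For the diagonal overlap, the boundary term can be written as an integral over $[-\Lambda,\Lambda]$. With $\eta=\im x$, the conditional mean then becomes
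\begin{equation}
\mathbb E[O_{11}\,|\,z_1=x]\to1+\frac{\int_0^\Lambda(\Lambda^2+2-t^2)\,\rho(t)\big(2\eta\cosh2\eta t-t^{-1}\sinh2\eta t\big)dt}{4\eta^2\int_0^\Lambda\rho(t)\,t^{-1}\sinh2\eta t\,dt}.
\end{equation}
As $\Lambda\to0$ this tends to $1$, the value for orthogonal eigenvectors.

\section{Conclusions}\label{S5}

The mean overlaps of the induced and elliptic quaternionic ensembles, conditioned on any number of complex eigenvalues, are Pfaffians in the single kernel \eqref{Theta}. In the bulk they are a prefactor that depends on the ensemble times a universal function, up to an exponentially small error. Away from the real axis, in the bulk and at the outer edge of the induced ensemble, they agree with the overlaps of complex matrices of size $2N$. Near the axis they are given by different functions, which we have determined.

We have not taken the limits at the edge of the ellipse or at the inner edge of the annulus, nor the weakly non-Hermitian limit away from the centre. Theorem \ref{T1} reduces these to the asymptotics of the functions in \eqref{objects}. Our method gives only means, so it does not determine the law of the diagonal overlap away from the origin. It also does not reach matrices with non-Gaussian independent entries.

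\appendix
\section{The zero modes}\label{App}

Here we prove \eqref{MF} for $\tau=0$ and $\alpha\ne0$. First let $\alpha$ be a positive integer, and put $q=xy$. We apply \eqref{master} for the weight $e^{-|z|^2}/\pi$, with $m+\alpha$ in place of $m$, to $u_1,\dots,u_k$ and $\alpha$ further points. We divide by the Vandermonde determinant of these further points and let them tend to $0$. Their evaluation functionals turn into the Taylor coefficients of orders $0,\dots,\alpha-1$.

On the right side, $f$ is thereby restricted to $u^\alpha\cP_{m-2}$. After division by $u^\alpha$, the form $W$ becomes the form \eqref{W} with parameter $\alpha$. The right side acquires the factor $q^{2\alpha}\prod_{j\ge3}u_j^\alpha$.

On the left side, let $c_j$ be the Taylor coefficients of $\psi$. Those of $D\psi$ are
\begin{equation}\label{taylor}
-yc_{j-1}+(q+j-1)c_j-x(j+1)c_{j+1}.
\end{equation}
By induction, the determinant of the first $\alpha$ of them with respect to $c_0,\dots,c_{\alpha-1}$ is $q^{\alpha-1}(q-\alpha)$. They vanish exactly when $c_0,\dots,c_\alpha$ are proportional to the Taylor coefficients $y^{j-1}(q-j)/j!$ of $Xe^{yu}$.

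We parametrise this subspace by $\psi^\flat=\sum_{j\ge\alpha}c_ju^{j-\alpha}$. On it $c_j\wedge c_{j+1}=0$ for $j<\alpha$, so the skew form becomes the form \eqref{skew} of $\psi^\flat$ with parameter $\alpha$. Moreover $yc_{\alpha-1}=\alpha c_\alpha(q-\alpha+1)/(q-\alpha)$, and \eqref{taylor} gives
\[
u^{-\alpha}D\psi=D\psi^\flat-\gamma\,\psi^\flat(0),\qquad\gamma=\frac\alpha{q-\alpha},
\]
where $D$ on the right is the operator with parameter $\alpha$. The evaluations contribute the factor $q^\alpha\prod_{j\ge3}u_j^\alpha$. Therefore \eqref{master} holds for the parameter $\alpha$, with $D$ replaced by $D-\gamma\ev_0$ and with the left side multiplied by
\[
q^{\alpha-1}(q-\alpha)\,q^\alpha/q^{2\alpha}=1-\alpha/q .
\]

Section \ref{S33} used only \eqref{odes} and relations between coefficients of high index, so it applies to $\psi^\flat$ unchanged. The replacement of $D$ adds the term $-\gamma\,1\wedge D\kappa_\cS(0,\cdot)$ to $\Theta$. Since $\Psi_1(0)=0$ and $\Psi_2(0)=A(0)$, equations \eqref{odes} and \eqref{DPsi} give
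\[
D\kappa_\cS(0,\cdot)=r\kappa(0,\cdot)+X\big(\pi_0^2-A(0)\pi_m\big)+A(0)\big(X\pi_m+B_1/g\big)=B_3+x\pi_0^2 .
\]
The constant drops out of the wedge product. This proves \eqref{Theta} and \eqref{MF} for all positive integers $\alpha$.

Finally, fix generic points. After multiplication by $\Gamma(\alpha+1)$, the kernels $\kappa$ and $\Theta$ are rational in $\alpha$. So is $M/F$, because the moments of $w/\Gamma(\alpha+1)$ are polynomials in $\alpha$. Both sides of \eqref{MF} are thus rational functions of $\alpha$ that agree at all positive integers. They therefore agree for all $\alpha>-1$.

\end{document}
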